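# A pole in the self-energy forces divergences of the two-particle irreducible vertex in the Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled Hubbard model in the dynamical mean-field theory, with the impurity problem treated exactly. We prove that a self-energy which follows a pole law down to a frequency $\nu$ forces of order $1/\nu$ or more divergences of the irreducible charge vertex. The bound holds for every symmetric density of states with finite variance, at every temperature, in the metal and in the insulator. The number of divergences thus grows at least as $1/T$ in the Mott insulator. It becomes unbounded already in the Fermi liquid when the two peaks of the self-energy merge into a pole. We also prove, with no assumption on the self-energy, that the vertex of every symmetric Anderson impurity diverges at sufficiently strong coupling, and we find the best possible coefficient of $1/T$ in the strong-coupling insulator.

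## I. Introduction

A strong local repulsion can turn a half-filled metal into an insulator without breaking any symmetry. In the dynamical mean-field theory (DMFT) [1] this Mott insulator is characterized by a pole of the self-energy at the Fermi energy. In the neighboring Fermi liquid the spectral function of the self-energy has two peaks, which move toward the Fermi energy and merge at the zero-temperature transition [1,2].

A second singularity appears at the two-particle level. Schäfer *et al.* found numerically that the irreducible charge vertex diverges well inside the metallic phase [3]. Janiš and Pokorný related the two singularities in the disordered Falicov-Kimball model [4]. There a Ward identity places the pole of the vertex at $\partial_\omega\Sigma=1$, a value that has to be passed before the self-energy can diverge. This argument needs elastic scattering, for which the self-energy depends on the propagator at a single frequency. It does not apply to the Hubbard model.

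Later work found infinitely many divergence lines in the binary alloy, the Falicov-Kimball model and the Hubbard atom [5,6]. The divergences were linked to branchings of the Luttinger-Ward functional [7], and they remain a concern for self-consistent diagrammatic schemes [8]. When both spin species hop, the evidence is numerical. Divergences were seen in a metallic Anderson impurity [9] and were attributed to the local moment [10]. Pelz *et al.* extrapolated Monte Carlo data to conclude that their number grows as $1/T$ in the Mott insulator and that they accumulate at the transition [11]. We know of no proof of these statements.

Our purpose is to establish the relation between the two singularities in the Hubbard model. Let $t^2$ be the variance of the density of states and $N$ the number of negative eigenvalues of the generalized charge susceptibility. At least $N$ vertex divergences are met on any path from $U=0$. The main result is that every paramagnetic, particle-hole symmetric DMFT solution obeys

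$$
\nu|\Sigma(i\nu)|\ge W>0\ \text{ at some }\nu\ge\pi T
\quad\Longrightarrow\quad
N\ge\Big\lfloor C\,\frac{\sqrt W}{\nu}\Big\rfloor ,
\tag{1}
$$

where $C>0$ depends only on $U^2/W$ and $t^2/W$. For every symmetric bath of weight $t^2$, self-consistent or not, we obtain

$$
N\ge\Big\lfloor \frac{c\,U}{\max(t,\pi T)}\Big\rfloor
\tag{2}
$$

with an absolute constant $c>0$. Finally, if $t/U\to0$ and $T/U\to0$ in any order, while $\pi T|\Sigma(i\pi T)|/U^2$ stays bounded away from zero, then

$$
\liminf \frac{TN}{U}\ge\frac{\sqrt3}{2\pi}.
\tag{3}
$$

## II. Model and the mean-field equations

DMFT replaces a lattice site by an Anderson impurity. With particle-hole symmetry the hybridization is $\Delta(z)=\int\varrho(d\epsilon)/(z-\epsilon)$, where $\varrho$ is an even positive measure of weight $t^2$. A bath with finitely many levels is equivalent to a chain,

$$
H=U\big(n_\uparrow-\tfrac12\big)\big(n_\downarrow-\tfrac12\big)-\sum_{\alpha=\uparrow,\downarrow}\sum_{j\ge0}t_j\big(c^\dagger_{j\alpha}c_{j+1,\alpha}+\text{h.c.}\big),
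\tag{4}
$$

with the impurity at $j=0$, $t_0=t$ and $t_j\ge0$. We take $U>0$ and $T=1/\beta>0$.

All operator manipulations below refer to finite chains. Any other bath is a weak limit of finite ones. Impurity correlation functions converge in this limit, because the $n$th term of their expansion in $U$ is continuous in the bath and bounded by $(\beta U/4)^n/n!$. Inequalities derived for chains therefore hold for every bath.

For real $\nu>0$ we write $G(i\nu)=-ig$, $\Delta(i\nu)=-i\delta$ and $\Sigma(i\nu)=-i\sigma$, with the Hartree term omitted. These functions are nonnegative, and

$$
g(\nu)=\frac1{\nu+\delta(\nu)+\sigma(\nu)}=\int\frac{\nu A(d\epsilon)}{\nu^2+\epsilon^2}.
\tag{5}
$$

The spectral measure $A$ is even and normalized, with second moment $t^2+U^2/4$. The self-energy has an analogous measure $A_\Sigma$ of weight $U^2/4$.

Self-consistency requires $g=\int d\epsilon\,\rho_0(\epsilon)\,y/(y^2+\epsilon^2)$, where $y=\nu+\sigma$ and $\rho_0$ is the density of states. Jensen's inequality gives $g\ge y/(y^2+t^2)$, that is, $\delta\le t^2/y$. With $E=U/2+t$, the premise of Eq. (1) therefore implies

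$$
g(\nu)\le\frac\nu W,\qquad \delta(\nu)\le D\nu,\qquad 0<W\le E^2 ,
\tag{6}
$$

with $D=t^2/W$. Self-consistency will be used only through Eq. (6).

At zero bosonic frequency the generalized charge susceptibility and the irreducible vertex are [5]

$$
\chi^{\nu\nu'}=\frac1{2\beta}\langle \hat n_\nu;\hat n_{\nu'}\rangle,\qquad
\lambda=\beta^2\big(\chi^{-1}-\chi_0^{-1}\big).
\tag{7}
$$

Here $\nu,\nu'$ are fermionic Matsubara frequencies, $\hat n_\nu=\sum_\alpha\iint d\tau\,d\tau' e^{i\nu(\tau'-\tau)}c^\dagger_{0\alpha}(\tau)c_{0\alpha}(\tau')$, and the semicolon denotes a connected time-ordered average. The bubble is $\chi_0^{\nu\nu'}=\beta g(|\nu|)^2\delta_{\nu\nu'}$. The matrix $\chi$ is real and symmetric and does not mix vectors even and odd in $\nu$ [9].

We recall why $N$ counts divergences [9,11]. Amputating the four bare legs of $\chi-\chi_0$ with the equation of motion leaves averages of bounded operators. Hence $|\chi^{\nu\nu'}-\chi_0^{\nu\nu'}|\le\text{const}/(\nu\nu')^2$ at fixed $T$. Since $g\ge\nu/(\nu^2+E^2)$, the matrix $\chi_0^{-1/2}\chi\chi_0^{-1/2}$ differs from unity by a Hilbert-Schmidt matrix. This difference vanishes at $U=0$ and varies continuously with $U$, $T>0$ and the bath. Each of the $N$ lowest eigenvalues must therefore pass through zero on any continuous path from $U=0$, and $\lambda$ diverges there.

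## III. Impurity correlations near a pole of the self-energy

We introduce Majorana operators, with $\gamma_{aj}^2=1$, by $c_{j\uparrow}=i^j(\gamma_{1j}+i\gamma_{2j})/2$ and $c_{j\downarrow}=i^j(\gamma_{3j}+i\gamma_{4j})/2$. Writing $\gamma_a=\gamma_{a0}$, we obtain the known SO(4)-invariant form [12]

$$
H=-\frac U4P-\frac i2\sum_{a=1}^4\sum_{j\ge0} t_j\gamma_{aj}\gamma_{a,j+1},\qquad P=\gamma_1\gamma_2\gamma_3\gamma_4 .
\tag{8}
$$

The operator $P$ equals $1$ on singly occupied impurity states and $-1$ otherwise. The commutator $[H,\gamma_a]$ equals $-\frac U2P\gamma_a$ plus an operator of norm $t$, so its norm is at most $E$. The propagator

$$
\kappa(\tau)=\langle\gamma_a(\tau)\gamma_a\rangle=\int A(d\epsilon)\frac{\cosh\epsilon(\beta/2-\tau)}{\cosh(\beta\epsilon/2)}
\tag{9}
$$

is log-convex and symmetric about $\beta/2$. It decreases from $\kappa(0)=1$ on $[0,\beta/2]$.

Take four times $\tau_1<\tau_2<\tau_3<\tau_4<\tau_1+\beta$ with successive spacings $s,u,s'$. By SO(4) invariance,

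$$
\langle\gamma_a(\tau_4)\gamma_b(\tau_3)\gamma_c(\tau_2)\gamma_d(\tau_1)\rangle
=p\,\delta_{ab}\delta_{cd}-q\,\delta_{ac}\delta_{bd}+r\,\delta_{ad}\delta_{bc}+\phi\,\epsilon_{abcd},
\tag{10}
$$

where $p,q,r,\phi$ are functions of $(s,u,s')$. We need three properties of these functions.

### A. Positivity

We use the observation of Yoo *et al.* that the chain has no fermionic sign [13]. Apply the Jordan-Wigner transformation to Eq. (4), listing the spin-up sites first. The off-diagonal elements of $H$ are then nonpositive, so $e^{-\tau H}$ has nonnegative entries.

In this representation $\gamma_1=X_\uparrow$ and $\gamma_3=\Pi X_\downarrow$. The matrix $X_\alpha$ flips one impurity occupation and has nonnegative entries. The parity $\Pi$ of the number of spin-up electrons anticommutes with $X_\uparrow$ and commutes with $H$ and $X_\downarrow$. Removing the two factors $\Pi$ gives, with the times of Eq. (10),

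$$
p=\langle X_\uparrow X_\uparrow X_\downarrow X_\downarrow\rangle\ge0,\quad
q=\langle X_\uparrow X_\downarrow X_\uparrow X_\downarrow\rangle\ge0,\quad
r=\langle X_\uparrow X_\downarrow X_\downarrow X_\uparrow\rangle\ge0 .
\tag{11}
$$

### B. Decay

For $s,s'\le\beta/2$ and any indices,

$$
|\langle\gamma_a(\tau_4)\gamma_b(\tau_3)\gamma_c(\tau_2)\gamma_d(\tau_1)\rangle|\le f(s)f(s'),\qquad f(s)=\sqrt{\kappa(2s)} .
\tag{12}
$$

To prove this, let $\rho$ be the Gibbs density matrix and put $\rho_\tau=\rho^{\tau/\beta}$. The average is $\operatorname{Tr}(\rho_{u'}O'\rho_uO)$, with $O=\gamma_c\rho_s\gamma_d$, $O'=\gamma_a\rho_{s'}\gamma_b$ and $u'=\beta-s-u-s'$. Choose $x\in[0,u]$ and $y\in[0,u']$ with $x+y+s=\beta/2$. The Schwarz inequality bounds the trace by $\|\rho_xO\rho_y\|_2\,\|\rho_{u'-y}O'\rho_{u-x}\|_2$.

In the eigenbasis of $\rho$, the weighted arithmetic-geometric mean inequality bounds $\|\rho_xO\rho_y\|_2^2$ by a convex combination of $\operatorname{Tr}(\rho_{\beta-2s}OO^\dagger)$ and $\operatorname{Tr}(\rho_{\beta-2s}O^\dagger O)$. Both traces equal $\kappa(2s)$, since $\gamma^2=1$. The second factor is treated in the same way.

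### C. Local moment

Put $\zeta_\alpha=2n_\alpha-1$, so that $\zeta_\uparrow=i\gamma_1\gamma_2$. Then $q(0,u,0)=r(0,u,0)=\mu(u)$, where $\mu(u)=\langle\zeta_\uparrow(u)\zeta_\uparrow\rangle$. We compare $\mu$ with the propagator $\kappa_0$ of the same bath at $U=0$.

At $U=0$ the four Majorana chains are independent. In terms of Pauli matrices set $\gamma_{a0}=Z_1$, $\gamma_{a1}=Y_1$, $\gamma_{a2}=X_1Z_2$, $\gamma_{a3}=X_1Y_2$, and so on, adding a decoupled site if necessary. One chain becomes the Ising ferromagnet

$$
-\tfrac12\sum_k\big(t_{2k-2}X_k+t_{2k-1}Z_kZ_{k+1}\big).
$$

For a finite set $S$ of times, let $\Theta(S)$ be the average at $U=0$ of the product of the $\gamma_a(\tau)$, $\tau\in S$, written in order of decreasing time. It vanishes for odd $|S|$. By the Trotter formula it is a limit of spin correlations in classical Ising ferromagnets. For these the Griffiths-Kelly-Sherman inequalities [14] state that products of spins have nonnegative averages and that any two such products are nonnegatively correlated. Hence

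$$
\Theta(S\cup\{0,u\})\ge\kappa_0(u)\,\Theta(S)\ge0 .
$$

The average at $U=0$ of the ordered product of the $\zeta_\alpha(\tau)$, $\tau\in S$, is $\Theta(S)^2$. Expanding in the interaction $\frac U4\zeta_\uparrow\zeta_\downarrow$ gives

$$
\mu(u)=\frac{\sum_{n\ \rm even}(U/4)^n\int_{|S|=n}\Theta(S\cup\{0,u\})^2\,\Theta(S)^2}{\sum_{n\ \rm even}(U/4)^n\int_{|S|=n}\Theta(S)^4}\ \ge\ \kappa_0(u)^2 .
\tag{13}
$$

A derivative with respect to $\tau_1$ or $\tau_4$ inserts $[H,\gamma]$. By Hölder's inequality for traces, the result has modulus at most $E$. Thus

$$
q+r\ge2\big[\mu(u)-E(s+s')\big].
\tag{14}
$$

### D. Consequences of the pole

We now assume Eq. (6) at some $\nu\ge\pi T$ and define

$$
\xi=\frac1{1+D},\qquad \ell=\frac{\xi}{2\nu}<\frac\beta4,\qquad M=\frac4W,\qquad \mu_0=\frac{\xi^2}2 .
$$

For $\tau\le\beta/2$ the kernel in Eq. (9) lies between $e^{-|\epsilon|\tau}$ and $2e^{-|\epsilon|\tau}$. Moreover,

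$$
\int_0^{2\ell}\tau e^{-|\epsilon|\tau}d\tau\le\min(\nu^{-2},\epsilon^{-2})\le\frac2{\nu^2+\epsilon^2}.
$$

The first condition in Eq. (6) and the monotonicity of $\kappa$ then give

$$
\int_0^{2\ell}\tau\kappa(\tau)\,d\tau\le M,\qquad \kappa(\tau)\le\frac{2M}{\tau^2}\quad(\tau\le2\ell).
\tag{15}
$$

Let $A_0$ be the spectral measure at $U=0$. The second condition in Eq. (6) reads $\int A_0(d\epsilon)\,\nu^2/(\nu^2+\epsilon^2)\ge\xi$. For $h,y\ge0$ one has $e^{-hy}\ge(1+y^2)^{-1}-h/2$. Taking $y=|\epsilon|/\nu$ and $h=\nu u\le\xi/2$, we find $\kappa_0(u)\ge3\xi/4$. By Eq. (13),

$$
\mu(u)\ge\mu_0\qquad(u\le\ell).
\tag{16}
$$

## IV. Singularities in the irreducible vertex

### A. Imaginary-time representation

Let $\Lambda$ be the antisymmetric matrix whose only nonzero entries above the diagonal are $\Lambda_{12}=\Lambda_{34}=1$. Then

$$
\sum_\alpha c_{0\alpha}^\dagger(\tau)c_{0\alpha}(\tau')=\frac14\sum_{ab}(\delta_{ab}+i\Lambda_{ab})\gamma_a(\tau)\gamma_b(\tau').
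\tag{17}
$$

Under time ordering the $\delta_{ab}$ term is odd and the $\Lambda_{ab}$ term is even in $\tau-\tau'$.

Real square-summable vectors $\hat v_\nu$ that are odd in $\nu$ correspond one-to-one to functions $v(x)=\sum_\nu\hat v_\nu\sin\nu x$ in $L^2(0,\beta/2)$. Only the first term of Eq. (17) contributes to them:

$$
\sum_\nu\hat v_\nu\hat n_\nu=-\frac i2\int_0^\beta d\tau\int_0^{\beta/2}dx\,v(x)\sum_a\gamma_a(\tau+x)\gamma_a(\tau).
$$

Consequently

$$
\sum_{\nu\nu'}\hat v_\nu\chi^{\nu\nu'}\hat v_{\nu'}=-\tfrac18\langle v,\mathcal Qv\rangle,\qquad
\mathcal Q(x,y)=\int_{-\beta/2}^{\beta/2}dw\,\big[F_{xy}(w)-16\kappa(x)\kappa(y)\big],
\tag{18}
$$

where

$$
F_{xy}(w)=\sum_{ab}\big\langle \mathcal T\gamma_a(w+\tfrac x2)\gamma_a(w-\tfrac x2)\gamma_b(\tfrac y2)\gamma_b(-\tfrac y2)\big\rangle .
$$

Hence $N$ is at least the dimension of any subspace on which $\mathcal Q$ is positive definite.

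Let $\mathcal Q_1$ be the integral of $F_{xy}$ over $|w|<(x+y)/2$, where the two time intervals overlap. They are then either nested or crossing. Equation (10) gives $F=4(p-q+4r)$ in the first case and $F=4(4q-p-r)$ in the second. Each case occurs in two ways, and the change of variables to $s,u,s'>0$ has unit Jacobian. Therefore

$$
\langle v,\mathcal Q_1v\rangle=8\int ds\,du\,ds'\,\big[w_n\,(p-q+4r)+w_c\,(4q-p-r)\big],
\tag{19}
$$

with $w_n=v(u)v(u+s+s')$ and $w_c=v(u+s)v(u+s')$.

Extend $f$ to an even function, and set it to zero when $|s|$ exceeds the largest allowed value of $x$ and $y$. Equations (11) and (12) then give

$$
|\mathcal Q_1(x,y)|\le20\,(f*f)(x-y).
\tag{20}
$$

We restrict $v$ to the interval $\mathcal I=[\ell/2,\ell]$. The operator $B=\int dx\,v(x)\sum_a\gamma_a(x/2)\gamma_a(-x/2)$ is Hermitian. By periodicity, the region $|w|\ge\ell$ contributes

$$
\int_\ell^{\beta-\ell}dw\,\big[\langle B(w)B\rangle-\langle B\rangle^2\big]
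$$

to $\langle v,\mathcal Qv\rangle$. This is nonnegative by the Lehmann representation. Thus $\mathcal Q\ge\mathcal K=\mathcal Q_1+\mathcal Q_2$ on $L^2(\mathcal I)$, where

$$
\mathcal Q_2(x,y)=\int_{(x+y)/2<|w|<\ell}dw\,F_{xy}(w)-32\,\ell\,\kappa(x)\kappa(y).
$$

In the last integral the intervals are disjoint, and Eq. (12) gives $|F_{xy}|\le16f(x)f(y)\le16\kappa(\ell)$. Log-convexity gives $\kappa(x)\le f(x)$. With Eq. (15),

$$
|\mathcal Q_2(x,y)|\le48\,\ell\,\kappa(\ell)\le96M/\ell .
\tag{21}
$$

### B. Negative directions of the susceptibility

Define

$$
J=\frac{\mu_0^3}{E^2},\qquad R=\frac MJ=\frac{32E^2}{W\xi^6}\ge32 .
$$

Let $v$ be the normalized indicator of a subinterval of $\mathcal I$ of length $b\ge\sqrt M$. Then $w_c\ge w_n$ pointwise. By Eqs. (11) and (12), the bracket in Eq. (19) satisfies

$$
3w_n(q+r)+(w_c-w_n)(4q-p-r)\ \ge\ 3w_n(q+r)-2(w_c-w_n)f(s)f(s').
\tag{22}
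$$

The function $p$ has dropped out of the first term, which is now nonnegative everywhere. We may therefore keep only the region $s+s'\le\mu_0/E$, noting that $\mu_0/E\le b$. With $\int du\,w_n=(1-(s+s')/b)_+$ and Eqs. (14) and (16), this term contributes to Eq. (19) at least

$$
48\mu_0\int_0^{\mu_0/E}dy\;y\,(1-Ey/\mu_0)^2=4J .
$$

The second term of Eq. (22) contributes at least $-16\,\mathcal E(b)$, where

$$
\mathcal E(b)=\int_0^\ell\!\!\int_0^\ell ds\,ds'\,\Big[\Big(1-\frac{|s-s'|}b\Big)_+-\Big(1-\frac{s+s'}b\Big)_+\Big]f(s)f(s').
$$

We choose $b$ by averaging over scales. The integral of the square bracket with the measure $db/b$ is $\ln[(s+s')/|s-s'|]$. We use

$$
2f(s)f(s')\le\frac s{s'}f(s)^2+\frac{s'}sf(s')^2,\qquad \int_0^\infty\frac{dy}y\ln\frac{1+y}{|1-y|}=\frac{\pi^2}2,
$$

and find

$$
\int_0^\infty\frac{db}b\,\mathcal E(b)\le\frac{\pi^2}2\int_0^\ell ds\,s\,\kappa(2s)\le\frac{\pi^2}8M .
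\tag{23}
$$

Hence some $b$ between $\sqrt M$ and $\sqrt M\,e^{\pi^2R}$ has $\mathcal E(b)\le J/8$. We fix this $b$.

Suppose that $\ell\ge96Rb$. Equation (21) then gives $|\langle v,\mathcal Q_2v\rangle|\le96Mb/\ell\le J$. Wherever the subinterval is placed in $\mathcal I$,

$$
\langle v,\mathcal Kv\rangle\ge4J-2J-J=J .
\tag{24}
$$

### C. Number of divergences

The interval $\mathcal I$ contains $n\ge\ell/4b$ disjoint subintervals of length $b$, whose normalized indicators are orthonormal. Let $\mathcal K_+$ be the positive part of $\mathcal K$. Its rank is at most $N$, so Eq. (24) and the Schwarz inequality give

$$
nJ\le\operatorname{Tr}\mathcal K_+\le\sqrt N\,\|\mathcal K\|_{\rm HS}.
\tag{25}
$$

By Eq. (15), $f(s)\le\min(1,\sqrt{M/2}/|s|)$, and hence $\|f\|_{4/3}^4\le512\,(M/2)^{3/2}$. Equation (20) and Young's inequality $\|f*f\|_2\le\|f\|_{4/3}^2$ give

$$
\|\mathcal Q_1\|_{\rm HS}^2\le200\,\ell\,\|f\|_{4/3}^4\le191^2\,\ell M^{3/2}.
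$$

Equation (21) gives $\|\mathcal Q_2\|_{\rm HS}\le48M$. As $\ell\ge\sqrt M$, we conclude that $\|\mathcal K\|_{\rm HS}\le240\,\ell^{1/2}M^{3/4}$. Equation (25) becomes

$$
N\ge10^{-6}\frac{\ell J^2}{b^2M^{3/2}}\ge10^{-6}R^{-2}e^{-2\pi^2R}\frac\ell{\sqrt M}\ge e^{-21R}\frac\ell{\sqrt M}.
$$

If the last expression is at least one, the condition $\ell\ge96Rb$ holds automatically. Otherwise its integer part is zero. We have thus proved that *every symmetric impurity model satisfying Eq. (6) at some $\nu\ge\pi T$ has*

$$
N\ge\Big\lfloor C\frac{\sqrt W}\nu\Big\rfloor,\qquad C=\frac\xi4\,e^{-21R}.
\tag{26}
$$

With $D=t^2/W$ this is Eq. (1).

### D. Various regimes

*Mott insulator.* A pole that persists as $T\to0$ means that $\pi T\sigma(\pi T)\ge W$ with $W$ independent of $T$. Then $N\ge\lfloor C\sqrt W/\pi T\rfloor$. Neither a spectral gap nor a small ratio $t/U$ is required.

*Fermi liquid.* Suppose that $A_\Sigma$ has weight at least $2W$ in $|\omega|\le\omega_0$. Then $\nu\sigma(\nu)\ge W$ at $\nu=\max(\omega_0,\pi T)$, and

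$$
N\ge\Big\lfloor\frac{C\sqrt W}{\max(\omega_0,\pi T)}\Big\rfloor .
\tag{27}
$$

The behavior of the self-energy below $\omega_0$ plays no role, so it may vanish at the Fermi energy. If the two peaks merge with finite weight as $U\to U_c$ and $T\to0$, then $N\to\infty$ within the metallic phase.

*Arbitrary bath.* Equip operators with the scalar product $(O,O')=\frac12\langle\{O^\dagger,O'\}\rangle$. The map $\mathcal L=[H,\cdot\,]$ is self-adjoint, and $g(\nu)/\nu=\|(\nu^2+\mathcal L^2)^{-1/2}\gamma_1\|^2$.

Take $O=-2P\gamma_1/U=2\gamma_2\gamma_3\gamma_4/U$. Equation (8) gives $\gamma_1=\mathcal LO+O'$, with $\|O\|\le2/U$ and $\|O'\|\le6t/U$. Therefore

$$
\frac{g(\nu)}\nu\le\Big(\|O\|+\frac{\|O'\|}\nu\Big)^2\le\frac4{U^2}\Big(1+\frac{3t}\nu\Big)^2 .
$$

Since $\delta\le t^2/\nu$, Eq. (6) holds at $\nu=\max(t,\pi T)$ with $W=U^2/64$ and $D=1$. For $t\le U$ the constant in Eq. (26) is bounded below by an absolute constant, which proves Eq. (2). For $t>U$, Eq. (2) is trivial once $c\le1$.

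## V. Strong-coupling asymptotics

We now prove Eq. (3). Set $U=2$ and consider DMFT solutions with $t\to0$, $T\to0$ and $\pi T\sigma(\pi T)\ge W>0$.

We include the vectors that are even in $\nu$, with $v(x)=\sum_\nu\hat v_\nu\cos\nu x$. They select the $\Lambda_{ab}$ term of Eq. (17). Equations (18) and (19) remain valid, without the disconnected term and with $F$ built from the bilinear $\sum_{ab}\Lambda_{ab}\gamma_a\gamma_b$. Contracting Eq. (10) shows that the two brackets in Eq. (19) become $p+q+2\phi$ and $r-p+2\phi$. The bound (20) is unchanged.

First we determine the limits of $p,q,r,\phi$. The free energy $\Omega(U)$ is concave, so $\langle P\rangle\ge4[\Omega(0)-\Omega(U)]/U$. Decoupling the impurity changes $\Omega$ by at most $2t$. Comparison with the atom gives

$$
\langle1-P\rangle\le(16t+4T\ln2)/U\to0 .
$$

Next, $D=t^2/W\to0$, so the measure $A_0$ concentrates on $|\epsilon|\ll T$. Hence $\kappa_0\to1$ uniformly, and $\mu\to1$ by Eq. (13).

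Suppose that $s+u+s'\le\beta/2$. Up to an error $t$, the derivative of Eq. (10) with respect to $s'$ inserts $-P$ at the far left. The derivative with respect to $s$ inserts $-P$ at the far right. In both cases $P$ stands next to a factor $\rho^{1/2}$. By the Schwarz inequality it can be replaced by $1$, with an error at most $\sqrt{2\langle1-P\rangle}$.

At $s=s'=0$ we have $p=1$ and $q=r=\mu$. The identity $\gamma_3\gamma_4=\gamma_2\gamma_1P$ gives $\phi=\mu+o(1)$. Integrating the differential equations, we obtain

$$
p,\ q,\ r,\ \phi\ \longrightarrow\ e^{-(s+s')}
\tag{28}
$$

for fixed $s,s'$, uniformly in $u$. In both sectors $F$ therefore tends to $16e^{-(s+s')}$ for nested intervals and to $8e^{-(s+s')}$ for crossing ones.

Fix $0<\theta<1/4$ and restrict $x,y$ to $[\theta\beta,(\frac12-\theta)\beta]$. From

$$
g(\pi T)=\int_0^{\beta/2}\sin(\pi T\tau)\kappa(\tau)\,d\tau\ge2T\int_0^{\beta/2}\tau\kappa(\tau)\,d\tau
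$$

we get $\kappa(\tau)\le\pi/(W\tau^2)$ for $\tau\le\beta/2$. Hence $f(s)\le\min(1,C_\theta/|s|)$ for $|s|\le(\frac12-\theta)\beta$, with $C_\theta$ independent of $t$ and $T$.

By Eq. (12), the kernel $\mathcal Q-\mathcal Q_1$ is $O(1/\beta)$, so its Hilbert-Schmidt norm is bounded. For fixed $x-y$, Eq. (28) and dominated convergence show that $\mathcal Q_1(x,y)\to k(x-y)$ uniformly, where

$$
k(x)=(8+16|x|)e^{-|x|},\qquad \hat k(\nu)=\frac{16\,(3-\nu^2)}{(1+\nu^2)^2}.
\tag{29}
$$

Equation (20) supplies a fixed square-integrable majorant in $x-y$. Thus $\|\mathcal Q-k\|_{\rm HS}^2=o(\beta)$, and for any $\varepsilon>0$ only $o(\beta)$ eigenvalues of the difference exceed $\varepsilon$ in modulus.

The Kac-Murdock-Szegő theorem [15] states that convolution with $k$, restricted to an interval of length $L$, has

$$
\frac{L}{2\pi}\,\big|\{\nu:\hat k(\nu)>\varepsilon\}\big|+o(L)
$$

eigenvalues above $\varepsilon$. By the min-max principle, $\mathcal Q$ has at least this many positive eigenvalues, up to $o(\beta)$, with $L=(\frac12-2\theta)\beta$. Letting $\varepsilon$ and $\theta$ tend to zero, we find $\sqrt3\beta/2\pi$ in each sector. Adding the two sectors and restoring $U$ gives Eq. (3).

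The zero of $\hat k$ reproduces the scale $\sqrt3U/2$ known for the Hubbard atom, where $N\simeq\sqrt3U/2\pi T$ [5,6]. The atom satisfies our assumptions with $W=U^2/4$. Hence neither the coefficient in Eq. (3) nor the power of $\nu$ in Eq. (1) can be improved in general.

## VI. Discussion and conclusions

We have shown that in the Hubbard model a pole of the self-energy cannot form until the irreducible vertex has diverged an unbounded number of times. This extends the precursor property of Ref. [4] from elastic scattering to the fully dynamical problem and makes it quantitative. Given the pole, it also proves the two conclusions that Ref. [11] reached by extrapolation: growth at least as $1/T$ in the insulator, and accumulation at the transition. Equation (2) shows that the converse fails, since the vertex diverges also for metallic baths, as observed in Ref. [9].

The proof confirms the role of the local moment proposed in Ref. [10]. In the mean-field solution the pole weakens the low-frequency hybridization, and the moment then survives up to times of order $1/\nu$. The contribution of the moment to the charge susceptibility has a definite sign. The competing contribution is small for suitably chosen slowly varying perturbations.

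The results have limits. We assume particle-hole symmetry and no disorder. Equations (1) and (3) take the pole law as a hypothesis, and we do not prove that the Mott transition occurs. Equation (1) does not give an unbounded $N$ for weaker singularities, such as the $\omega^{-1/3}$ law of Ref. [4]. The constant in Eq. (26) is far too small to locate the first divergence line, and only Eq. (3) is numerically sharp. An upper bound on $N$ and the exact coefficient of $1/T$ at finite $t/U$ remain to be found.
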